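\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\rr{{\mathbb R}}\def\rn{{\mathbb R^n}}\def\zz{{\mathbb Z}}\def\kk{{\mathbb K}}
\def\cs{{\mathcal S}}\def\ch{{\mathcal H}}\def\cm{{\mathcal M}}
\def\cu{{\mathcal U}}\def\cq{{\mathcal Q}}\def\cd{{\mathcal D}}
\def\one{{\mathbf 1}}\def\ls{\lesssim}\def\gs{\gtrsim}\def\prd{{\rm prod}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Hardy-Lorentz Spaces and Sharp Endpoint Estimates for
Singular Integrals along Curves in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
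Let $n\ge2$ and $\gamma$ be a monomial curve, or a germ of a curve of finite
type, in $\rn$. For a non-empty set $I$ of coordinates, let $H^{p,q}_I(\rn)$
be the Hardy-Lorentz space defined by the product square function in these
coordinates. We prove that the Hilbert transform and the smooth maximal
operator along $\gamma$ map $H^1_I(\rn)$ to $L^{1,\infty}(\rn)$ as soon as
$I$ contains $n-1$ coordinates, and that they map the product Hardy space to
$L^{1,2}(\rn)$. For the parabola these results contain theorems of Christ and
of Seeger and Tao; for $n\ge3$ they appear to be the first Hardy space
estimates for these operators. For the moment curve they give all the
triples $(I,q,r)$ for which the operators map $H^{1,q}_I(\rn)$ to
$L^{1,r}(\rn)$. As an application, averages over a curve of maximal type
$m>2n-2$ map $L^{m,2}(\rn)$ to the Sobolev space $L^m_{1/m}(\rn)$.

\smallskip\noindent
{\it 2020 Mathematics Subject Classification.} Primary 42B20; Secondary 42B25, 42B30, 46E30.

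\noindent
{\it Key words and phrases.} Hardy-Lorentz space, anisotropic dilation, moment curve,
Hilbert transform, maximal function, stopping time.
\end{abstract}

\section{Introduction}

Hardy spaces and their Lorentz refinements describe what remains of the
$L^p$ theory of singular integrals at a critical exponent; see, for example,
Fefferman and Soria \cite{fs}. Hardy spaces for anisotropic dilations go back
to Calder\'on and Torchinsky \cite{ct}, and Bownik \cite{bo} defined
$H^p_A(\rn)$ for every expansive matrix $A$. Liu, Yang and Yuan \cite{lyy}
developed the Hardy-Lorentz scale $H^{p,q}_A(\rn)$ with endpoint problems in
view, and obtained critical estimates for Calder\'on-Zygmund operators. Their
kernels satisfy a H\"older or a Dini-type condition.

The basic anisotropic singular integrals without such regularity are those
along curves. For the moment curve $\gamma(t)=(t,t^2,\ldots,t^n)$ and
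$\eta\in C_c^\infty(\rr)$, let
$$\ch f(x):={\rm p.v.}\int_\rr f(x-\gamma(t))\,\frac{dt}t,\qquad
\cm f(x):=\sup_{h>0}\Big|\frac1h\int_\rr f(x-\gamma(t))\,\eta\Big(\frac th\Big)dt\Big|.$$
Both operators are bounded on $L^p(\rn)$ for $p\in(1,\infty)$; see Stein and
Wainger \cite{stwa}. For $p=1$ and $n=2$, Christ \cite{c88} proved in 1988
that they map the parabolic Hardy space to $L^{1,\infty}(\rr^2)$. In 2001,
Seeger and Tao \cite{st} proved that they map the product Hardy space to
$L^{1,2}(\rr^2)$. There are related results for hypersurfaces \cite{stw,la}
and, recently, for the parabola below $p=1$ \cite{hh}.

The proofs in \cite{c88,st} play the size of a neighbourhood of the curve
against an $L^2$ estimate. The two match exactly because the Fourier transform
of a measure on a plane curve decays like $|\xi|^{-1/2}$. In $\rn$ the decay is
only $|\xi|^{-1/n}$. Seeger and Wright \cite{sw} found that, for maximal
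operators formed with \emph{isotropic} dilations, sharp $L^p$ Sobolev regularity
for one $p>1$ can replace the $L^2$ estimate. Such regularity is now known for
non-degenerate curves in every dimension \cite{ps,bd,bghs,klo}. The operators
$\ch$ and $\cm$ are not covered by this, and \cite[Section 1, Problem (c)]{sw}
asks about anisotropic dilations, singling out the curve $(t,t^2,t^3)$. We know
of no published Hardy space estimate for $\ch$ or $\cm$ when $n\ge3$.

In this article we prove such estimates in all dimensions, and we find the
number of variables in which cancellation is needed. For
$\emptyset\ne I\subset\{1,\ldots,n\}$, let $H^{p,q}_I(\rn)$ be defined by the
product Littlewood-Paley function in the variables $x_i$, $i\in I$. Our main
result is that, for $T\in\{\ch,\cm\}$,
\begin{equation}\label{main}
T:\ H^{1,q}_I(\rn)\to L^{1,r}(\rn)\quad\Longleftrightarrow\quad
q\le1\ \text{ and }\
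\begin{cases}\sharp I=n-1,\ r=\infty,\quad\text{or}\\ \sharp I=n,\ r\ge2.\end{cases}
\end{equation}
The substance of \eqref{main} is the two positive assertions. They hold for all
monomial curves and, locally, for all curves of finite type.

The sections have the following content.

In Section \ref{s2} we define the spaces and reduce both operators to a square
function. The one deep result that we quote is the Sobolev estimate of Ko, Lee
and Oh \cite{klo}. The idea of using an estimate of this kind is taken from
\cite{sw}.

Section \ref{s3} proves the weak type estimate for $\sharp I=n-1$ (see Theorem
\ref{t3} below), which is stronger than Christ's theorem already for the
parabola. As in \cite{c88}, we remove neighbourhoods of arcs of the curve chosen
by a stopping time. In \cite{c88,st} each atom is assigned to one box that
contains it, which is not suitable for product atoms. We attach the stopping
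time to points instead, and share each dyadic rectangle among the values that
the stopping time takes on it. An interpolation with weights adapted to these
shares replaces the $L^2$ estimate.

Section \ref{s4} proves the $L^{1,2}$ estimate, as the case $p=1$ of a family of
$L^{p,2}$ estimates (see Theorem \ref{t4} below). We sort rectangles by level sets
in the manner of Chang and Fefferman \cite{cf}. We then sort them by their depth
in a maximal box, a device related to those in \cite{prs,sw}.

Section \ref{s5} shows that the conditions in \eqref{main} are necessary.
Section \ref{s6} gives estimates with Hardy-Lorentz targets, and the endpoint
Sobolev estimate for curves of finite type (see Theorem \ref{t6} below).

As to notation, $\one_E$ is the characteristic function of $E$, $\|\cdot\|_p$ is
the $L^p$ quasi-norm and $p'$ is the conjugate exponent. We use that
$\|f\|_{L^{p,q}}$ is equivalent to the $\ell^q$ quasi-norm of
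$\{2^v|\{|f|>2^v\}|^{1/p}\}_{v\in\zz}$. Dyadic rectangles are half-open, and $3Q$
is the concentric triple of $Q$. Constants in $\ls$ and $\sim$ may depend on the
curve, the exponents and finitely many derivatives of the cutoff functions, but
not on $f$ or on the scales.

\section{Hardy-Lorentz spaces and measures on curves}\label{s2}

This section fixes the setting and collects the tools common to both main proofs.

\subsection{The spaces $H^{p,q}_I(\rn)$}

Fix an even $\beta\in C_c^\infty(\rr)$, non-negative and supported in
$\{1/2\le|t|\le2\}$, with $\sum_{j\in\zz}\beta(2^{-j}t)=1$ for $t\ne0$.

\begin{definition}
Let $\emptyset\ne I\subset\{1,\ldots,n\}$. For $j\in\zz^I$, let $\Delta_j$ have
the multiplier $\prod_{i\in I}\beta(2^{-j_i}\xi_i)$. For $p\in(0,\infty)$ and
$q\in(0,\infty]$, put
$$S_If:=\Big(\sum_{j\in\zz^I}|\Delta_jf|^2\Big)^{1/2},\qquad
\|f\|_{H^{p,q}_I}:=\|S_If\|_{L^{p,q}(\rn)}.$$
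We write $H^p_I:=H^{p,p}_I$, and $H^p_\prd$ when $\sharp I=n$. Let $\cs_I$
consist of the Schwartz functions whose spectrum is compact and misses the
hyperplanes $\xi_i=0$, $i\in I$. An operator is called \emph{bounded on}
$H^{p,q}_I(\rn)$ if the corresponding inequality holds on $\cs_I$.
\end{definition}

Thus $H^1_I(\rn)$ is the product Hardy space in the variables of $I$,
integrated over the others, and $\cs_I$ is dense in it. We use the standard
inequalities
\begin{equation}\label{emb}
\|f\|_1\ls\|f\|_{H^1_I},\qquad \|f\|_{H^1_A}\ls\|f\|_{H^1_\prd},
\end{equation}
where $A$ is a diagonal dilation. The first follows by iterating its
one-dimensional Hilbert space valued version. The second follows from the
maximal function characterizations; see \cite{cf} and \cite[Theorem 4.9]{lyy}.
Let $M_I$ be the strong maximal operator in the variables of $I$.

A \emph{bump of order $N$} is a function $\theta=\prod_{i\in I}\theta^i(x_i)$, where
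each $\theta^i$ is the $N$th derivative of a smooth function supported in
$[-1/2,1/2]$. Put $\theta^i_m(t):=2^m\theta^i(2^mt)$ and
$\theta_j:=\prod_{i\in I}\theta^i_{j_i}(x_i)$. Convolution with such a function acts
only in the variables on which it depends. Fix a bump $\varphi$ of order $3$ such
that no $\widehat{\varphi^i}$ vanishes on the support of $\beta$.

Let $f\in\cs_I$, and define $f_j\in\cs_I$ by $\varphi_j*\varphi_j*f_j=\Delta_jf$.
Only the finitely many $j$ with $f_j\ne0$ are considered below. Write $x=(x',y)$
with $x'\in\rr^I$; the variable $y$ is absent if $\sharp I=n$. Let $\cq_j$ be the
set of dyadic rectangles in $\rr^I$ with sides $2^{-j_i}$. For $Q\in\cq_j$, let
$$g_Q(y):=\sup_{x'\in Q}|f_j(x',y)|,\qquad
G(x):=\Big(\sum_j\sum_{Q\in\cq_j}g_Q(y)^2\one_Q(x')\Big)^{1/2}.$$
By Peetre's inequality \cite{pe}, $g_Q\one_Q\ls(M_I|\Delta_jf|^u)^{1/u}$ for every
$u>0$. The Fefferman-Stein vector-valued inequality, applied in each variable,
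therefore gives
\begin{equation}\label{G}
\|G\|_p\ls\|f\|_{H^p_I},\qquad p\in(0,\infty).
\end{equation}

\subsection{Curves and kernels}

Let $a_1<\cdots<a_n$ be positive integers and $A:={\rm diag}(2^{a_1},\ldots,2^{a_n})$.

\begin{definition}\label{adm}
A curve $\gamma$ is \emph{admissible} in either of the following cases:

(i) $\gamma(t)=(t^{a_1},\ldots,t^{a_n})$; then $\kk:=\zz$;

(ii) $\gamma(t)=(t^{a_1}h_1(t),\ldots,t^{a_n}h_n(t))$, with $h_i$ smooth near $0$
and $h_i(0)\ne0$; then $\kk:=\zz\cap(-\infty,k_*]$ with $k_*<0$ sufficiently negative.

The operators $\ch$ and $\cm$ are defined as in the introduction, with the factor
$\omega(t):=\sum_{k\in\kk}\beta(2^{-k}t)$ inserted in the integrals.
\end{definition}

Every germ of a curve of finite type has the form (ii) in suitable affine
coordinates. On $\{1/8\le|t|\le8\}$ the curves $\gamma_k(t):=A^{-k}\gamma(2^kt)$,
$k\in\kk$, are bounded in $C^\infty$. Moreover, all components of $\gamma_k'$ and
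$\det(\gamma_k',\ldots,\gamma_k^{(n)})$ are bounded away from zero there. This is
clear for monomials, and it determines the choice of $k_*$ in (ii).

A \emph{family of curve measures} is a sequence $\{\mu_k\}$ given by
$$\int F\,d\mu_k:=\int F(\gamma(2^kt))\chi_k(t)\,dt,\qquad k\in\kk,$$
where the $\chi_k$ are bounded in $C^\infty$ and supported in $\{1/4\le|t|\le4\}$.
We put $\mu_k:=0$ for $k\notin\kk$. Let $\Gamma_k$ be the set of all points
$\gamma(2^mt)$ with $m\in\kk$, $m\le k$ and $|t|\le4$. Let $\cd_{k,l}$ be the set of
dyadic boxes in $\rn$ with sides $2^{a_ik-l}$. The matrix $A^{-k}$ maps such a box to
a cube of side $2^{-l}$, and $\Gamma_{k-d}$ to an arc of length $\ls2^{-d}$. Hence
\begin{equation}\label{tube}
|3R+\Gamma_{k-d}|\ls2^{l-d}|R|,\qquad R\in\cd_{k,l},\quad 0\le d\le l.
\end{equation}

The \emph{level} of $(j,k)\in\zz^I\times\zz$ is
$l(j,k):=\max_{i\in I}(j_i+a_ik)$. Let $i(j,k)$ be the first index attaining the
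maximum. Clearly,
\begin{equation}\label{slope}
1\le l(j,k+1)-l(j,k)\le a_n.
\end{equation}
A \emph{kernel of order $N$} is a family $K=\{K_{j,k}\}$, indexed by the pairs of
non-negative level, which is a finite sum of families $\{c_{j,k}\,\mu_k*\theta_j\}$.
Here the $c_{j,k}$ are bounded scalars, $\{\mu_k\}$ is a family of curve measures and
$\theta$ is a bump of order $N$.

We now state the result that we quote. Let $\mu$ be the image of a smooth compactly
supported density under a smooth curve in $\rn$ whose first $n$ derivatives are
linearly independent. Then convolution with $\mu$ maps $L^u(\rn)$ to the Sobolev space
$L^u_{1/u}(\rn)$ for $u\in(2n-2,\infty)$. The norm is controlled by finitely many
derivatives of the curve and of the density, and by a lower bound for the determinant.
This is classical for $n=2$ and is \cite[Theorem 1.1]{klo} for $n\ge3$; the uniform
version is the one that underlies \cite[Corollary 1.2]{klo}. In what follows,
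$$1<p_1<p_*:=\frac{2n-2}{2n-3}\le2.$$

\begin{lemma}\label{sob}
Let $\theta$ be a bump of order $1$, $i\in I$ and $l\ge0$. Convolution with
$\mu_k*\theta^i_{l-a_ik}$ has norm $\ls2^{-l/p_1'}$ on $L^{p_1}(\ell^2)$ and on
$L^2(\ell^2)$. In particular, every kernel $K$ of order $1$ satisfies
$\|K_{j,k}*F\|_{p_1}\ls2^{-l(j,k)/p_1'}\|F\|_{p_1}$.
\end{lemma}

\begin{proof}
Rescale by $A^{-k}$ and use an isotropic, inhomogeneous Littlewood-Paley decomposition.
By the quoted result and duality, the measure has $L^{p_1}$ operator norm
$\ls2^{-v/p_1'}$ at frequency $2^v$, $v\ge0$. Since $\theta^i$ is a derivative,
$\theta^i_l$ has norm $\ls\min\{1,2^{v-l}\}$ there. Summing in $v$ gives the scalar
bound. It passes to $L^2$ because the operator is a convolution, and to
$\ell^2$-valued functions by the Marcinkiewicz-Zygmund theorem. For the last
assertion take $i=i(j,k)$.
\end{proof}

Let $\mathfrak M$ be the finite set of multipliers $\xi_i/(1+|\xi|^2)$ and
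$\xi_i\xi_m/(1+|\xi|^2)$, $i\ne m$. When $\sharp I=n$, let
$$\varepsilon_{j,k}:=2^{-l(j,k)}+\sum_{i\ne m}2^{-|j_i-j_m+(a_i-a_m)k|}.$$
By \eqref{slope}, and because the $a_i$ are positive and distinct,
\begin{equation}\label{sums}
\sum_{k:\,l(j,k)\ge0}\varepsilon_{j,k}^2\ls1,\qquad
\sum_{k\in\zz}|\mathfrak m(A^k\xi)|\ls1\quad(\mathfrak m\in\mathfrak M).
\end{equation}

\begin{lemma}\label{fac}
Let $K$ be a kernel of order $N\ge1$.
\begin{enumerate}
\item[\rm(i)] If $I$ omits exactly one index $\nu$, then
$K_{j,k}=K'_{j,k}*\rho_{j,k}$ with $K'$ of order $N$. Here
$\rho_{j,k}(x_\nu):=L^{-1}e^{-x_\nu/L}\one_{(0,\infty)}(x_\nu)$ and $L:=2^{a_\nu k-l(j,k)}$.
\item[\rm(ii)] If $\sharp I=n$, then $K_{j,k}=\varepsilon_{j,k}K'_{j,k}$ with $K'$ of order $N-1$.
\item[\rm(iii)] $\widehat{K_{j,k}}(\xi)=\sum_{\mathfrak m\in\mathfrak M}
\mathfrak m(A^k\xi)\widehat{K^{\mathfrak m}_{j,k}}(\xi)$ with each $K^{\mathfrak m}$ of order $N-1$.
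\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K_{j,k}=\mu_k*\theta_j$. Write $l:=l(j,k)$ and
$D_i:=2^{a_ik}\partial_i$. For a test function $F$, the derivative of
$F(\gamma(2^kt))\chi_k(t)/\gamma_{k,i}'(t)$ has integral zero. Thus, for each
$i\in\{1,\ldots,n\}$, there are families of curve measures such that
\begin{equation}\label{ibp}
D_i\mu_k=\mu_k^{i,0}+\sum_{1\le m\le n,\ m\ne i}D_m\mu_k^{i,m}.
\end{equation}
Also,
\begin{equation}\label{der}
D_m\theta_j=2^{j_m+a_mk}(\partial_m\theta)_j\quad(m\in I),\qquad
\theta_j=2^{-l}D_i\widetilde\theta_j\quad(i=i(j,k)),
\end{equation}
where $\widetilde\theta$ is one of $\sharp I$ bumps of order $N-1$.

For (i), put $K'_{j,k}:=(1+2^{-l}D_\nu)K_{j,k}$, and use \eqref{ibp} with $i=\nu$ and
the first formula in \eqref{der}. For (ii), use in turn the second formula in
\eqref{der}, then \eqref{ibp}, then the first formula. The coefficients that arise are
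$2^{-l}$ and $2^{j_m+a_mk-l}$ with $m\ne i(j,k)$, and they are at most
$\varepsilon_{j,k}$. For (iii), let $\zeta:=A^k\xi$ and write
$$\widehat{\mu_k}\widehat{\theta_j}=\frac{\widehat{\mu_k}\widehat{\theta_j}}{1+|\zeta|^2}
+\sum_{i=1}^n\frac{\zeta_i}{1+|\zeta|^2}(\zeta_i\widehat{\mu_k})\widehat{\theta_j}.$$
Apply the second formula in \eqref{der} to the first term and \eqref{ibp} to the others.
\end{proof}

Fix a family of curve measures with finitely many non-zero terms; no constant will
depend on their number. For functions $F=\{F_{j,k}\}$ indexed by the pairs of
non-negative level, define the sublinear operator
$$\cu F:=\Big|\sum_ku_k\Big|+\sup_k|u_k|,\qquad
u_k:=\sum_{j:\,l(j,k)\ge0}\mu_k*\varphi_j*\varphi_j*F_{j,k}.$$

\begin{lemma}\label{orth}
There are finitely many kernels $K$ of order $2$ such that, for $u\in(1,\infty)$ and all $F$,
$$\|\cu F\|_u\ls\sum_K\Big\|\Big(\sum_{j,k}|K_{j,k}*F_{j,k}|^2\Big)^{1/2}\Big\|_u.$$
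\end{lemma}

\begin{proof}
The supremum is at most the average of $|\sum_k\pm u_k|$ over all signs, and signs can
be absorbed in $F$. So it suffices to estimate $\sum_ku_k$. Apply Lemma \ref{fac}(iii)
to $\mu_k*\varphi_j$. Every $\mathfrak m\in\mathfrak M$ satisfies
$|\xi^\alpha\partial^\alpha\mathfrak m|\ls|\mathfrak m|$. Hence, by \eqref{sums}, the sums
$\sum_{j,k}\pm\mathfrak m(A^k\xi)\widehat{\varphi_j}(\xi)$ are Marcinkiewicz multipliers,
uniformly in the signs. Khintchine's inequality on $L^{u'}$ and duality finish the proof.
\end{proof}

\begin{proposition}\label{red}
Let $(\sharp I,r)$ be $(n-1,\infty)$ or $(n,2)$. Suppose that
$\|\cu F\|_{L^{1,r}}\ls\|f\|_{H^1_I}$ for $F_{j,k}:=f_j$, for every $f\in\cs_I$ and every
family as above. Then $\ch$ and $\cm$ are bounded from $H^1_I(\rn)$ to $L^{1,r}(\rn)$.
\end{proposition}

\begin{proof}
We have $\mu_k*f=u_k+\Psi_k*f$, where $\Psi_k*f:=\sum_{j:\,l(j,k)<0}\mu_k*\Delta_jf$.
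Explicitly,
$$\widehat{\Psi_k}(A^{-k}\xi)=\widehat{\mu_k}(A^{-k}\xi)\prod_{i\in I}\beta_0(\xi_i),
\qquad\beta_0:=1-\sum_{m\ge0}\beta(2^{-m}\cdot)\in C_c^\infty(\rr).$$
These functions are bounded in $\cs(\rn)$; if $I$ omits $\nu$, the decay in $\xi_\nu$
comes from repeated use of \eqref{ibp}. Thus $\sup_k|\Psi_k*f|$ is dominated by the
grand maximal function associated with $A$. If all $\int\chi_k=0$, then $\sum_k\Psi_k$
is a Calder\'on-Zygmund kernel for $A$. Both operators are of weak type $(1,1)$ and map
$H^1_A$ to $L^1$; see \cite{bo}. By \eqref{emb} and the hypothesis,
$\sup_k|\mu_k*f|$ satisfies the desired estimate, and so does $\sum_k\mu_k*f$ when
all $\int\chi_k=0$. Fatou's lemma removes the finiteness assumption.

The choice $\chi_k(t)=\beta(t)/t$ gives $\ch$. The average of radius $h$ in $\cm f$ is
$\sum_{2^k\ls h}2^kh^{-1}\mu_k*f$, with $\chi_k(t)=\beta(t)\eta(2^kt/h)$. Expand these
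cutoffs as $\widetilde\chi(t)\sum_{m\in\zz}c_me^{\pi imt/4}$, where $\widetilde\chi$ is a
fixed cutoff and the $c_m$ decay rapidly, uniformly in $h$ and $k$. Then, for any $N$,
$\cm f\ls\sum_m(1+|m|)^{-N}\sup_k|\mu_k^{(m)}*f|$, where $\mu_k^{(m)}$ has the cutoff
$\widetilde\chi(t)e^{\pi imt/4}$. The bounds for these suprema grow polynomially in
$m$, so the Aoki-Rolewicz theorem allows us to sum them.
\end{proof}

\section{Weak type estimates on $H^1_I(\rn)$ with $\sharp I=n-1$}\label{s3}

In this section $I$ omits one index $\nu$, and $y:=x_\nu$, $a:=a_\nu$. We fix
$f\in\cs_I$ and work at height $1$. For $Q\in\cq_j$, let
$$w_Q(y):=\Big(\frac1{|Q|}\int_QG(x',y)^{1/2}dx'\Big)^2,\qquad
G^*:=G+\sup_Qw_Q\one_Q.$$
Then $g_Q\le w_Q\le G^*$ on $Q\times\rr$. By the $L^2$ boundedness of $M_I$,
\eqref{G} and Chebyshev's inequality,
\begin{equation}\label{cheb}
\|G^*\|_1\ls\|f\|_{H^1_I},\qquad
|\{x'\in Q:\ G(x',y)\le16w_Q(y)\}|\ge\tfrac34|Q|.
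\end{equation}
Pairs $(Q,y)$ with $g_Q(y)=0$ contribute nothing and are ignored in quotients.

A box $R=R'\times J\in\cd_{k,l}$ determines its \emph{scale} $k(R):=k$ and its level
$l(R):=l$, and $2^l|R|=2^{ak}|R'|$. Call it \emph{heavy} if $l\ge0$ and
\begin{equation}\label{heavy}
\int_J\inf_{x'\in R'}G^*(x',y)\,dy>2^{ak}.
\end{equation}
Since $G^*$ is bounded and integrable, the levels and volumes of heavy boxes are
bounded, and hence their scales are bounded above. Define the stopping time
$$\kappa(x):=\max\{k(R):\ x\in R,\ R\text{ heavy}\}\in\zz\cup\{-\infty\}.$$

We need three lemmas. The first bounds the exceptional set.

\begin{lemma}\label{pack}
The set $E:=\bigcup_{R\text{ heavy}}(R+\Gamma_{k(R)})$ satisfies $|E|\ls\|G^*\|_1$.
\end{lemma}

\begin{proof}
Write $R\preceq\widetilde R$ if $R\subset\widetilde R$ and $k(R)\le k(\widetilde R)$. Each
heavy box lies below a maximal one, so $E$ is the union over the maximal boxes. By
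\eqref{tube}, $|E|\ls\sum_{R\text{ maximal}}2^{ak(R)}|R'|$. It is thus enough to prove
that, for each $x'$ and each finite family $\mathcal F$ of maximal boxes with $x'\in R'$,
\begin{equation}\label{col}
\sum_{R\in\mathcal F}2^{ak(R)}\le2\int_\rr G^*(x',y)\,dy.
\end{equation}
Intersecting boxes of equal scale are nested. Therefore members of $\mathcal F$ of equal
scale have disjoint intervals $J$. Go through $\mathcal F$ in order of non-increasing
scale, and select a box if its interval misses those selected before. By \eqref{heavy},
the selected boxes contribute at most $\int G^*(x',y)\,dy$ to \eqref{col}.

Any other $R\in\mathcal F$ meets a selected box
$\widetilde R=\widetilde R'\times\widetilde J$ with $d:=k(\widetilde R)-k(R)\ge1$. By
maximality, $R\not\subset\widetilde R$. So some side of $R$, say the $i$th, is longer than
that of $\widetilde R$. This means that $l(\widetilde R)-l(R)>a_id\ge d$, whence
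$$|J|=2^{-ad+l(\widetilde R)-l(R)}|\widetilde J|\ge2^{-(a-1)d}|\widetilde J|.$$
For fixed $\widetilde R$ and $d$, these $J$ are disjoint dyadic intervals meeting
$\widetilde J$. There are therefore at most $2^{(a-1)d}$ of them, and they contribute at
most $2^{-d}2^{ak(\widetilde R)}$. Summing over $d\ge1$ and $\widetilde R$ proves \eqref{col}.
\end{proof}

The second lemma says that averages decay geometrically past the stopping time. Let
$k_j:=\min\{k\in\zz:\ l(j,k)\ge0\}$ and
$$Y_{Q,m}:=\{y\in\rr:\ \kappa(x',y)<m\text{ for some }x'\in Q\}.$$

\begin{lemma}\label{light}
If $Q\in\cq_j$, $s\ge0$ and $k-s\ge k_j$, then
$\rho_{j,k}*(w_Q\one_{Y_{Q,k-s}})\ls2^{l(j,k)-s}$.
\end{lemma}

\begin{proof}
Put $m:=k-s$. Let $J$ be a dyadic interval of length $2^{am-l(j,m)}$ which contains a
point $y\in Y_{Q,m}$. Choose $x'\in Q$ with $\kappa(x',y)<m$. The box
$R'\times J\in\cd_{m,l(j,m)}$ containing $(x',y)$ has non-negative level and is not heavy.
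Also $R'\subset Q$, because $a_im-l(j,m)\le-j_i$ for $i\in I$. Hence
$\int_Jw_Q\le2^{am}$.

By \eqref{slope}, a dyadic interval of length $L=2^{ak-l(j,k)}$ meets at most
$2^{(a-1)s}$ such intervals $J$. So the integral of $w_Q\one_{Y_{Q,m}}$ over it is at most
$2^{ak-s}=2^{l(j,k)-s}L$. The lemma follows from the form of $\rho_{j,k}$.
\end{proof}

The third lemma takes the place of the $L^2$ estimate. Put $b:=1/(2-p_1)>1$ and
$\delta:=(p_1-1)/2>0$.

\begin{lemma}\label{int}
Let $K$ be a kernel of order $1$ and $s\ge0$. Let $j$ run over a set of indices, each
equipped with an integer $k(j)\ge k_j+s$. For $Q\in\cq_j$, let $\pi_Q$ be a measurable
function of $y$ with $0\le\pi_Q\le\one_{Y_{Q,k(j)-s}}$. Suppose that $q\in[1,\infty)$ and
\begin{equation}\label{env}
\Big\|\sup_j|K_{j,k(j)}*F_j|\Big\|_q\le B\quad\text{whenever}\quad
|F_j|\le\sum_{Q\in\cq_j}w_Q\pi_Q^b\one_Q\ \text{ for all }j.
\end{equation}
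Then, with $1/p:=(1-p_1/2)/q+1/2$,
$$\Big\|\Big(\sum_j\Big|K_{j,k(j)}*\sum_{Q\in\cq_j}\pi_Q\one_Qf_j\Big|^2\Big)^{\frac12}\Big\|_p
\ls2^{-\delta s}B^{1-\frac{p_1}2}\Big(\sum_Q|Q|\int_\rr\frac{\pi_Qg_Q^2}{w_Q}\,dy\Big)^{\frac12}.$$
\end{lemma}

\begin{proof}
Let $W_Q:=w_Q\pi_Q^b$. Give the set of pairs $(Q,y)$ with $\pi_Q(y)g_Q(y)\ne0$ the measure
$d\lambda:=|Q|W_Q^{p_1}w_Q^{1-p_1}dy$. For a function $h=h_Q(y)$ on this set, define
$$(\mathcal Th)_j:=K_{j,k(j)}*\sum_{Q\in\cq_j}h_QW_Q\one_Q\frac{f_j}{g_Q}.$$
By \eqref{env}, the linear operator $\mathcal T$ maps $L^\infty(\lambda)$ to
$L^q(\ell^\infty)$ with norm at most $B$.

Write $l:=l(j,k(j))$ and $\rho:=\rho_{j,k(j)}$. H\"older's inequality and Lemma
\ref{light} give
$$[\rho*(|h_Q|W_Q)]^{p_1}\ls2^{(l-s)(p_1-1)}\rho*(|h_Q|^{p_1}W_Q^{p_1}w_Q^{1-p_1}).$$
By Lemmas \ref{fac}(i) and \ref{sob}, it follows that
\begin{align*}
\|(\mathcal Th)_j\|_{p_1}^{p_1}
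&\ls2^{-l(p_1-1)}\sum_{Q\in\cq_j}|Q|\int[\rho*(|h_Q|W_Q)]^{p_1}dy\\
&\ls2^{-s(p_1-1)}\sum_{Q\in\cq_j}|Q|\int|h_Q|^{p_1}W_Q^{p_1}w_Q^{1-p_1}dy.
\end{align*}
Thus $\mathcal T$ maps $L^{p_1}(\lambda)$ to $L^{p_1}(\ell^{p_1})$ with norm $\ls2^{-s/p_1'}$.

We apply the Riesz-Thorin theorem for mixed norms \cite{bp} with parameter $p_1/2$. It shows
that $\mathcal T$ maps $L^2(\lambda)$ to $L^p(\ell^2)$ with norm
$\ls B^{1-p_1/2}2^{-\delta s}$. Finally, take $h_Q:=\pi_Qg_Q/W_Q$. Since $b(2-p_1)=1$, we
have $h_Q^2\,d\lambda=|Q|\pi_Qg_Q^2w_Q^{-1}dy$, and the lemma follows.
\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{t3}
Let $n\ge2$, $\gamma$ be admissible and $\sharp I=n-1$. Then, for all $f\in\cs_I$,
$$\|\ch f\|_{L^{1,\infty}(\rn)}+\|\cm f\|_{L^{1,\infty}(\rn)}\ls\|f\|_{H^1_I(\rn)}.$$
\end{theorem}

\begin{proof}
Let $F_{j,k}:=f_j$ for $k\ge k_j$. By Proposition \ref{red}, \eqref{cheb} and homogeneity,
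it suffices to show that
\begin{equation}\label{goal}
|\{\cu F>2\}|\ls\|G^*\|_1.
\end{equation}
For $Q\in\cq_j$ and $k\ge k_j$, partition $\rr$ into the sets
\begin{gather*}
X^1_{Q,k}:=\{y:\ |\{x'\in Q:\ \kappa(x',y)\ge k\}|>|Q|/2\},\\
X^2_{Q,k}:=Y_{Q,k_j}\setminus X^1_{Q,k},\qquad
X^3_{Q,k}:=\rr\setminus(X^1_{Q,k}\cup Y_{Q,k_j}).
\end{gather*}
Then $F=F^1+F^2+F^3$, where $F^i_{j,k}:=\sum_{Q\in\cq_j}\one_{Q\times X^i_{Q,k}}f_j$. We
treat these parts in three steps.

\emph{Step 1.} Suppose that $\cu F^1(x)\ne0$. Then $x\in(3Q\times\{y\})+z$ for some $Q$
and $k$, some $y\in X^1_{Q,k}$ and some $z\in\Gamma_k$. If $\kappa(x',y)\ge k$, then
$(x',y)+z\in E$. So more than half of $(Q\times\{y\})+z$ lies in $E$, and
$M_I\one_E(x)\ge3^{-n}$. By Lemma \ref{pack},
\begin{equation}\label{st1}
|\{\cu F^1\ne0\}|\ls|E|\ls\|G^*\|_1.
\end{equation}

\emph{Step 2.} Write $F^2=\sum_{s\ge0}F^{2,s}$, where $F^{2,s}$ retains the pairs with
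$k=k_j+s$. Let $K$ be a kernel from Lemma \ref{orth}. We apply Lemma \ref{int} with
$k(j):=k_j+s$ and $\pi_Q:=\one_{X^2_{Q,k(j)}}$.

By \eqref{slope}, $l(j,k(j))<a_n(s+1)$. So Lemma \ref{light} shows that functions $F_j$ as
in \eqref{env} satisfy
$$|\rho_{j,k(j)}*F_j|\ls V:=\min\{2^{a_ns},M_{\{\nu\}}G^*\}.$$
Since $M_{\{\nu\}}$ is of weak type $(1,1)$, we have
$\|V\|_q^q\ls2^{a_ns(q-1)}\|G^*\|_1$ for $q\in(1,\infty)$. By Lemma \ref{fac}(i),
$$\sup_j|K_{j,k(j)}*F_j(x)|\ls\sup_{k\in\kk}\int_{|t|\le4}M_IV(x-\gamma(2^kt))\,dt.$$
The maximal theorem along $\gamma$ on $L^q$ (see \cite{stwa}) now gives \eqref{env} with
$B\ls2^{a_ns/q'}\|G^*\|_1^{1/q}$. Moreover, by \eqref{cheb},
$$\sum_Q|Q|\int\frac{g_Q^2}{w_Q}\,dy\ls\int_\rn\sum_Q\frac{g_Q^2\one_Q}G\,dx=\|G\|_1.$$
Fix $q$ so close to $1$ that $a_n/q'\le\delta/2$, and let $p\in(1,2)$ be as in Lemma
\ref{int}. Lemmas \ref{orth} and \ref{int} yield
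$\|\cu F^{2,s}\|_p\ls2^{-\delta s/2}\|G^*\|_1^{1/p}$. Summing in $s$, we obtain
\begin{equation}\label{st2}
|\{\cu F^2>1\}|\le\|\cu F^2\|_p^p\ls\|G^*\|_1.
\end{equation}

\emph{Step 3.} For $y\in X^3_{Q,k}$, let
$$E_{Q,k}(y):=\{x'\in Q:\ \kappa(x',y)<k,\ G(x',y)\le16w_Q(y)\}.$$
By \eqref{cheb}, $|E_{Q,k}(y)|\ge|Q|/4$. On this set $\kappa(\cdot,y)$ is finite, since
$y\notin Y_{Q,k_j}$. Define the shares
$$\pi_Q^{k,s}(y):=\frac{|\{x'\in E_{Q,k}(y):\ \kappa(x',y)=k-s-1\}|}{|E_{Q,k}(y)|},\qquad s\ge0,$$
and put $\pi_Q^{k,s}:=0$ outside $X^3_{Q,k}$. Their sum over $s$ is $\one_{X^3_{Q,k}}$.
Therefore $F^3=\sum_{s\ge0}F^{3,s}$ with
$F^{3,s}_{j,k}:=\sum_{Q\in\cq_j}\pi_Q^{k,s}\one_Qf_j$.

Fix $k$ and $s$, and let $Z:=\{\kappa=k-s-1\}$ and $\pi_Q:=\pi_Q^{k,s}$. If
$\pi_Q(y)\ne0$, then $k-s>k_j$ and $y\in Y_{Q,k-s}$. So we may use Lemma \ref{int} with
$k(j):=k$. We take $q=1$. Since $w_Q\le G^*$ on $Q\times\rr$ and
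$$\pi_Q(y)\le\frac4{|Q|}\int_{E_{Q,k}(y)}\one_Z(x',y)\,dx',$$
we have
$$w_Q\pi_Q^b\one_{3Q}\ls V:=\big[M_I\big(\one_Z(G^*)^{1/b}\big)\big]^b.$$
As $b>1$, $\|V\|_1\ls\int_ZG^*$. Because $k$ is fixed, $\sup_j|K_{j,k}*F_j|$ in \eqref{env}
is dominated by the convolution of $V$ with one measure of bounded mass. Hence \eqref{env}
holds with $B\ls\int_ZG^*$. The same bound for $\pi_Q$, together with $G\le16w_Q$ on
$E_{Q,k}(y)$, gives
$$\sum_Q|Q|\int\frac{\pi_Qg_Q^2}{w_Q}\,dy\ls\int_Z\sum_Q\frac{g_Q^2\one_Q}G\,dx\le\int_ZG^*.$$
Thus, with $p:=2/(3-p_1)\in(1,2)$, Lemma \ref{int} implies that
$$\Big\|\Big(\sum_j|K_{j,k}*F^{3,s}_{j,k}|^2\Big)^{1/2}\Big\|_p^p
\ls2^{-\delta sp}\int_{\{\kappa=k-s-1\}}G^*.$$
For fixed $s$ the sets on the right are disjoint. Since $p\le2$, Lemma \ref{orth} and
summation in $k$ give $\|\cu F^{3,s}\|_p^p\ls2^{-\delta sp}\|G^*\|_1$. Summing in $s$, we
find that $|\{\cu F^3>1\}|\ls\|G^*\|_1$. This, \eqref{st1} and \eqref{st2} prove
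\eqref{goal}, and hence Theorem \ref{t3}.
\end{proof}

\begin{remark}
A one-parameter Hardy space supplies cancellation in one variable at a time. Indeed, take a
smooth partition of unity $1=\sum_im_i$ on $\rn\setminus\{0\}$, invariant under $A$, with
$\xi_i\ne0$ on the support of $m_i$. Both $m_i$ and ${\rm sgn}(\xi_i)m_i$ are multipliers
from $H^1_A$ to $L^1$. Hence
$H^1_A(\rn)\subset H^1_{\{1\}}(\rn)+\cdots+H^1_{\{n\}}(\rn)$. For $n=2$, Theorem \ref{t3}
therefore contains Christ's theorem for the parabola \cite{c88}.
\end{remark}

\section{Lorentz estimates on $H^p_\prd(\rn)$}\label{s4}

In this section $\sharp I=n$. We first treat a single level.

\begin{lemma}\label{block}
Let $K$ be a kernel of order $1$, $u\in(1,p_1)$, $l\ge0$ and $|U|<\infty$. Suppose that
$F_{j,k}=0$ unless $l(j,k)=l$, and that $F_{j,k}$ vanishes outside the union of those
$Q\in\cq_j$ for which $3Q\subset U$. If $\sum_{j,k}\|F_{j,k}\|_2^2\le|U|$, then
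$$|\{\cu F\ne0\}|\ls2^l|U|,\qquad
\Big\|\Big(\sum_{j,k}|K_{j,k}*F_{j,k}|^2\Big)^{1/2}\Big\|_u^u\ls2^{-l(u-1)}|U|.$$
\end{lemma}

\begin{proof}
The grids $\cd_{k,l}$, $k\in\zz$, are nested. Let $P$ run over their maximal boxes contained
in $U$; these are disjoint. If $l(j,k)=l$ and $Q\in\cq_j$, then $3Q$ is a union of boxes of
$\cd_{k,l}$. So $3Q\subset U$ implies that $3Q$ is covered by boxes $P$ of scale $k(P)\ge k$.
Hence $\cu F$ vanishes outside $\bigcup_P(P+\Gamma_{k(P)})$, and \eqref{tube} gives the first
assertion.

For the second, we may assume that $K_{j,k}=\mu_k*\theta_j$ and that $i(j,k)=i$ is constant.
Then $K_{j,k}*F_{j,k}=T_kv_{j,k}$, where $T_k$ is the operator in Lemma \ref{sob} and
$v_{j,k}$ is the convolution of $F_{j,k}$ with the other factors of $\theta_j$. The
$\ell^2$-valued functions $v_k:=\{v_{j,k}\}_j$ satisfy $\sum_k\|v_k\|_2^2\ls|U|$. Write
$v_k=\sum_{d\ge0}v_k^d$, where $v^d_k$ is the restriction of $v_k$ to the boxes $P$ with
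$k(P)=k+d$.

Let $d\le l$ and $V_d:=(\sum_k|T_kv_k^d|^2)^{1/2}$. For fixed $d$, the $v^d_k$ live on disjoint
subsets of $U$. By Lemma \ref{sob} and H\"older's inequality,
$$\|V_d\|_{p_1}^{p_1}\le\sum_k\|T_kv_k^d\|_{p_1}^{p_1}
\ls2^{-l(p_1-1)}\int_U\Big(\sum_k|v_k^d|^2\Big)^{p_1/2}\ls2^{-l(p_1-1)}|U|.$$
Also, $V_d$ vanishes outside $\bigcup_P(3P+\Gamma_{k(P)-d})$, which has measure
$\ls2^{l-d}|U|$. So
$$\|V_d\|_u\ls2^{-d(1/u-1/p_1)}2^{-l/u'}|U|^{1/u},$$
and this is summable in $d$.

The remaining function $(\sum_k|T_k\sum_{d>l}v_k^d|^2)^{1/2}$ vanishes outside
$\bigcup_P(3P+\Gamma_{k(P)-l})$, which has measure $\ls|U|$. Its $L^2$ norm is
$\ls2^{-l/p_1'}|U|^{1/2}$ by Lemma \ref{sob}. Its $L^u$ norm is therefore
$\ls2^{-l/p_1'}|U|^{1/u}\le2^{-l/u'}|U|^{1/u}$, as required.
\end{proof}

The second main theorem reads as follows.

\begin{theorem}\label{t4}
Let $n\ge2$, $\gamma$ be admissible, $\sharp I=n$ and $f\in\cs_I$.
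\begin{enumerate}
\item[\rm(i)] $\|\ch f\|_{L^{1,2}(\rn)}+\|\cm f\|_{L^{1,2}(\rn)}\ls\|f\|_{H^1_\prd(\rn)}$.
\item[\rm(ii)] Let $p\in(0,p_*)$ and $F_{j,k}:=c_{j,k}f_j$, where
$|c_{j,k}|\le2^{l(j,k)(1-1/p)}$. Then $\|\cu F\|_{L^{p,2}(\rn)}\ls\|f\|_{H^p_\prd(\rn)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{red}, (i) follows from (ii) with $p=1$. To prove (ii), choose
$\max\{1,p\}<u<p_1<p_*$. For $l\ge0$ and $m\in\zz$, let
$$G_l:=\Big(\sum_{l(j,k)=l}\varepsilon_{j,k}^2\sum_{Q\in\cq_j}g_Q^2\one_Q\Big)^{1/2},\qquad
U_{l,m}:=\{G_l>2^{m+l/p}\},$$
and
$$b_m:=\sum_{l\ge0}2^{mp+l}\one_{U_{l,m}},\qquad B_m:=\int_\rn b_m.$$
By \eqref{sums}, $\sum_lG_l^2\ls G^2$. At each point $b_m$ is at most twice its largest term.
Hence
$$\sum_mb_m^{2/p}\ls\sum_l\sum_m4^{m+l/p}\one_{U_{l,m}}\ls\sum_lG_l^2\ls G^2.$$
Minkowski's inequality and \eqref{G} then give
\begin{equation}\label{B}
\|\{B_m\}\|_{\ell^{2/p}}\ls\|G\|_p^p\ls\|f\|_{H^p_\prd}^p.
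\end{equation}

Let $l(j,k)=l$, $Q\in\cq_j$ and $g_Q\ne0$. There is exactly one $m$ such that
$$|Q\cap U_{l,m}|>|Q|/2\ge|Q\cap U_{l,m+1}|.$$
Let $F^m_{j,k}$ be the restriction of $F_{j,k}$ to the rectangles having this value $m$, so
that $F=\sum_mF^m$. For such rectangles,
$3Q\subset\widetilde U_{l,m}:=\{M_I\one_{U_{l,m}}>3^{-n}/2\}$, and
$|\widetilde U_{l,m}|\sim|U_{l,m}|$. Moreover,
$$\sum_{l(j,k)=l}\|\varepsilon_{j,k}F_{j,k}^m\|_2^2
\le2\cdot4^{l(1-1/p)}\int_{\widetilde U_{l,m}\setminus U_{l,m+1}}G_l^2\ls4^{l+m}|U_{l,m}|.$$
We apply Lemmas \ref{orth} and \ref{fac}(ii), and then Lemma \ref{block} on each level.
Since $u\le2$, the $u$th powers of the norms for different levels may be added. This gives
\begin{gather*}
\|\cu F^m\|_u^u\ls\sum_l2^{-l(u-1)}2^{(l+m)u}|U_{l,m}|=2^{m(u-p)}B_m,\\
|\{\cu F^m\ne0\}|\ls\sum_l2^l|U_{l,m}|=2^{-mp}B_m.
\end{gather*}
For $v\in\zz$, use the second bound when $m\ge v$ and the first when $m<v$. With
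$c:=\min\{p,1-p/u\}>0$, we obtain
\begin{align*}
2^{vp}|\{\cu F>2^v\}|
&\ls\sum_{m\ge v}2^{(v-m)p}B_m+\Big(\sum_{m<v}2^{(m-v)(1-p/u)}B_m^{1/u}\Big)^u\\
&\ls\sum_m2^{-c|m-v|}B_m.
\end{align*}
Taking the $\ell^{2/p}$ norm in $v$ and using \eqref{B} completes the proof of Theorem \ref{t4}.
\end{proof}

\begin{remark}
For the parabola, Theorem \ref{t4}(i) is contained in \cite[Theorem 1.4]{st}. Part (ii) is the
counterpart of the estimates for hypersingular integrals in \cite[Theorem 1.5]{st}.
\end{remark}

\section{Sharpness on the scale $H^{1,q}_I(\rn)$}\label{s5}

In this section $\gamma(t)=(t,\ldots,t^n)$, $\eta(1)=1$ and $T\in\{\ch,\cm\}$. The necessary
conditions come from replacing the curve by its tangent lines.

\begin{lemma}\label{blow}
Let $T$ be bounded from $H^{1,q}_I(\rn)$ to $L^{1,r}(\rn)$. Let $a\in L\subset\{1,\ldots,n\}$,
and let $\gamma_L$ be obtained from $\gamma$ by setting the components outside $L$ equal to zero.
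For $F\in\cs_I$, $t>0$ and $z\in\rn$ with $z_a=0$, put
$$XF(t,z):=\frac1t\int_\rr F(z-s\gamma_L'(t))\,ds.$$
Then $\|XF\|_{L^{1,r}(d(t^a)\,dz)}\ls\|F\|_{H^{1,q}_I}$.
\end{lemma}

\begin{proof}
Let $\epsilon=4^{-N}$. Let $D$ be diagonal, with entries $\epsilon$ on $L$ and $\epsilon^{1/2}$
elsewhere, and let $f:=F(D^{-1}\cdot)$. Then $\|f\|_{H^{1,q}_I}=\det D\,\|F\|_{H^{1,q}_I}$. The
map $x=\gamma(t)+Dz$ is injective, and $dx=\epsilon^{-1}\det D\,d(t^a)\,dz$. So the functions
$\epsilon^{-1}Tf(\gamma(t)+Dz)$ have $L^{1,r}$ quasi-norm $\ls\|F\|_{H^{1,q}_I}$. Now
$$\ch f(\gamma(t)+Dz)={\rm p.v.}\int F\big(z-D^{-1}[\gamma(u)-\gamma(t)]\big)\frac{du}u.$$
The part $|u-t|\ge t/2$ is $o(\epsilon)$, by the rapid decay of $F$ and $\nabla F$ in $x_1$. In
the other part put $u=t+\epsilon s$. Dominated convergence, based on the decay in $x_a$, shows
that $\epsilon^{-1}\ch f(\gamma(t)+Dz)\to XF(t,z)$. The average of radius $h=t$ in $\cm f$ has
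the same limit. Fatou's lemma finishes the proof.
\end{proof}

\begin{theorem}\label{t5}
Let $n\ge2$, $I\ne\emptyset$ and $q,r\in(0,\infty]$. Then $T$ is bounded from $H^{1,q}_I(\rn)$
to $L^{1,r}(\rn)$ if and only if $q\le1$ and either $\sharp I=n-1$ and $r=\infty$, or
$\sharp I=n$ and $r\ge2$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems \ref{t3} and \ref{t4} and the nesting of Lorentz spaces.
Assume that $T$ is bounded.

If $a\notin I$, take $L=\{a\}$ and $F=F_1(x_a)F_2(z)\ne0$ with $\int F_1=1$. Then
$XF=a^{-1}t^{-a}F_2(z)$, whose distribution function is $c/\lambda$. So $r=\infty$ unless
$\sharp I=n$.

Next take $L=\{a,b\}$ with $a<b$, and let $F$ be $g(x_a,x_b)$ times a fixed Schwartz function of
the other variables, with compact spectrum off the coordinate hyperplanes. Such a factor changes
the quasi-norms only by constants. Let
$$\mathcal Rg(\sigma,w):=\int_\rr g(u,w+\sigma u)\,du,\qquad
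\tau:=t^a,\qquad\sigma:=\frac bat^{b-a}.$$
With $S_\emptyset g:=|g|$, Lemma \ref{blow} becomes
\begin{equation}\label{rad}
\|\tau^{-1}\mathcal Rg(\sigma,w)\|_{L^{1,r}(d\tau\,dw)}\ls\|S_{I\cap L}\,g\|_{L^{1,q}(\rr^2)}.
\end{equation}

\emph{Step 1: $q\le1$.} Let $L=\{1,2\}$. Fix a Schwartz function $g_0$ with compact spectrum
off both axes, such that $|\mathcal Rg_0|\ge1$ on some compact rectangle in $\{\sigma>0\}$. Let
$g$ be the sum, over $m=1,\ldots,N$, of $2^m$ translates of $2^mg_0(2^m\cdot)$ along the second
axis. When the translates are far enough apart, $\tau^{-1}|\mathcal Rg|\gs1$ on a set of measure
$\gs N$.

Up to an arbitrarily small error, the square functions of the summands are then disjointly
supported. Since $S_{I\cap L}\,g_0$ is bounded and rapidly decreasing, their disjoint sum exceeds
$2^v$ on a set of measure $\ls2^{-v}\sum_{m=1}^N2^{-|v-m|/2}$. Thus \eqref{rad} gives
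$N\ls N^{1/q}$.

\emph{Step 2: $r\ge2$.} We may assume that $\sharp I=n$. Let $L=\{1,2\}$ and
$$g(u,v):=\sum_{m=1}^Ne^{-i8^mu}\phi(u)\psi(v).$$
Here $\widehat\phi\ne0$ is smooth and supported in $[-1,1]$, while $\widehat\psi$ is smooth,
supported in $[1/2,4]$ and equal to $1$ on $[3/4,3]$. The right-hand side of \eqref{rad} is
$\ls N^{1/2}$. The Fourier transform of $\mathcal Rg(\sigma,\cdot)$ is
$\sum_m\widehat\phi(8^m-\sigma\xi)\widehat\psi(\xi)$. For $\sigma\in[8^m/2,8^m]$ this equals
$\widehat\phi(8^m-\sigma\xi)$, so that $|\mathcal Rg(\sigma,w)|=\sigma^{-1}|\phi(-w/\sigma)|$. Hence,
for each $m\le N$, $\tau^{-1}|\mathcal Rg|\gs64^{-m}$ on a set of measure $\gs64^m$. It follows that
$N^{1/r}\ls N^{1/2}$.

\emph{Step 3: $\sharp I\ge n-1$.} Suppose that $a,b\notin I$. By mollification and Fatou's lemma,
\eqref{rad} extends to $g=|\Omega|^{-1}\one_\Omega$ for bounded sets $\Omega$, and its right-hand
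side is then a constant. We use a Perron tree in the form given by Keich \cite{ke}, but with
unequally spaced slopes, and the $L^2$ argument of C\'ordoba \cite{co}.

Let $\vartheta:=(b-a)/b\in(0,1)$ and let $M$ be large. Let $\Omega$ be the disjoint union of the
squares $P_e+[0,2^{-M})^2$, where
$$P_e:=\sum_{i=1}^Me_i2^{-i}(1,i^\vartheta),\qquad e\in\{0,1\}^M.$$
Let $N$ be a power of $2$ with $\log M\le N\le M/4$, and put
$\Sigma:=[N^\vartheta,(2N)^\vartheta)$ and $\epsilon:=2^{2-M}N^\vartheta$. For $\sigma\in\Sigma$,
the function $h_\sigma:=\mathcal Rg(\sigma,\cdot)$ is an average over $e$ of translates of one
probability density. The translations are by $\sum_ie_i2^{-i}(i^\vartheta-\sigma)$. The density is
at most $4/\epsilon$ and is supported in an interval of length $\epsilon$.

Let $i_0:=\lfloor\sigma^{1/\vartheta}\rfloor\in[N,2N)$. The terms with $i>i_0$ change the
translation by $O(2^{-i_0}N^{\vartheta-1})$. Therefore
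\begin{equation}\label{sup}
|\{h_\sigma\ne0\}|\ls2^{i_0}(2^{-i_0}N^{\vartheta-1}+\epsilon)\ls N^{\vartheta-1}.
\end{equation}
We claim also that
\begin{equation}\label{l2}
\int_\Sigma\|h_\sigma\|_2^2\,d\sigma\ls N.
\end{equation}
Choose $e$ and $e'$ independently and uniformly, and let $(U,V):=P_e-P_{e'}$. The integral in
\eqref{l2} is $\ls\epsilon^{-1}\mathbb E|\{\sigma\in\Sigma:|V-\sigma U|\le\epsilon\}|$. The event
$e=e'$ contributes $O(1)$. Otherwise the set of such $\sigma$ has measure at most $2\epsilon/|U|$.

Let $\mathcal E_i$ be the event that $e$ and $e'$ first differ at $i$. On it,
$2^{-M}\le|U|<2^{1-i}$, and the first coordinates of $P_e$ and $P_{e'}$ are separated by an odd
multiple of $2^{-i}$. Hence $\mathbb P(\mathcal E_i,\,|U|\le\varrho)\ls2^i\varrho^2$, and so
$$\mathbb E\big[|U|^{-1}\one_{\mathcal E_i\cap\{|U|\le\varrho\}}\big]\ls2^i\varrho.$$
Each $\mathcal E_i$ thus contributes $O(1)$. Moreover, $|V-i^\vartheta U|\ls2^{-i}i^{\vartheta-1}$
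on $\mathcal E_i$. If $i\ge4N$, then $i^\vartheta-\sigma\gs i^\vartheta$ on $\Sigma$, so
$|V-\sigma U|\le\epsilon$ forces $|U|\ls2^{-i}/i+2^{-M}$. The contribution is then
$O(1/i+2^{i-M})$. The total is $O(N+\log M)$, which proves \eqref{l2}.

By \eqref{sup}, for a small $c>0$, at least half of the mass of $h_\sigma$ lies where
$h_\sigma>cN^{1-\vartheta}$. By \eqref{l2} and the Cauchy-Schwarz inequality, this happens on a
subset of $\Sigma\times\rr$ of measure $\gs N^{2\vartheta-1}$. On $\Sigma$ we have
$\tau\sim N^{1-\vartheta}$ and $d\tau/d\sigma\sim N^{1-2\vartheta}$. So $\tau^{-1}\mathcal Rg\gs1$
on a set of $d\tau\,dw$-measure $\gs1$. There are $\gs\log M$ values of $N$, with disjoint
intervals $\Sigma$. Letting $M\to\infty$ contradicts \eqref{rad}, and Theorem \ref{t5} is proved.
\end{proof}

\begin{remark}
In the plane, the restriction $r\ge2$ for the product Hardy space and the restriction $r=\infty$
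for the parabolic one are due to Christ; see \cite{c88,c95} and \cite[Section 1]{st}.
\end{remark}

\section{Some applications}\label{s6}

We give two consequences of Theorems \ref{t3} and \ref{t4}.

\subsection{Hardy-Lorentz targets}

The next result is an analogue, for kernels carried by a curve, of the critical estimates with
weak Hardy targets in \cite[Section 6.2]{lyy}.

\begin{corollary}
Let $\gamma$ be admissible and $(\sharp I,r)$ be $(n-1,\infty)$ or $(n,2)$. Then $\ch$ is bounded
from $H^1_I(\rn)$ to $H^{1,r}_I(\rn)$.
\end{corollary}

\begin{proof}
Let $f^\pm:=\sum_j\pm\Delta_jf$ with independent random signs. The argument for \eqref{G} gives
$\|f^\pm\|_{H^1_I}\ls\|f\|_{H^1_I}$. By the Paley-Zygmund inequality,
$|\{S_I\ch f>\lambda\}|\ls\mathbb E|\{|\ch f^\pm|>\lambda/2\}|$. Put $\lambda=2^v$, multiply by
$2^v$ and take the $\ell^r$ norm in $v$. Minkowski's inequality and Theorems \ref{t3} and \ref{t4}
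give the result.
\end{proof}

\subsection{Endpoint Sobolev regularity for curves of finite type}

Let $\gamma:[-1,1]\to\rn$ be smooth and of maximal type at most $m$. This means that
$\gamma'(t),\ldots,\gamma^{(m)}(t)$ span $\rn$ for every $t$. For $\psi\in C_c^\infty((-1,1))$, let
$$\mathcal Af(x):=\int f(x-\gamma(t))\psi(t)\,dt.$$
For curves of maximal type $m>2n-2$, the sharp $L^u$ Sobolev regularity of $\mathcal A$ is known for
every $u\in[2,\infty)$ except $u=m$; see \cite[Corollary 1.2]{klo}. At $u=m$, the estimate
$L^m\to L^m_{1/m}$ is false \cite{c95,bghs}. The following substitute was known for $n=2$; see
\cite[Corollary 1.6]{st}.

\begin{theorem}\label{t6}
If $m>2n-2$, then $\mathcal A$ is bounded from $L^{m,2}(\rn)$ to $L^m_{1/m}(\rn)$.
\end{theorem}

\begin{proof}
Let $p:=m'\in(1,p_*)$. The adjoint of $\mathcal A$ has the same form as $\mathcal A$. So it
suffices to show that $(1-\Delta)^{1/(2m)}\mathcal A$ maps $L^p$ to $L^{p,2}$. By a partition of
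unity and affine changes of variables, we may assume that $\gamma$ is as in Definition
\ref{adm}(ii), with $a_n\le m$, and that $\psi\omega=\psi$ off the origin. Then
$\mathcal Af=\sum_{k\in\kk}2^k\mu_k*f$, with $\chi_k(t)=\beta(t)\psi(2^kt)$.

Let $\sharp I=n$, $\lambda_j:=\max\{1,2^{j_1/m},\ldots,2^{j_n/m}\}$ and
$\Lambda:=\sum_j\lambda_j\Delta_j$. The quotient of $(1+|\xi|^2)^{1/(2m)}$ by the symbol of
$\Lambda$ is a Marcinkiewicz multiplier, and hence is bounded on $L^{p,2}$. It remains to estimate
$$\Lambda\mathcal Af=\sum_{j,k}c_{j,k}\,\mu_k*\Delta_jf,\qquad c_{j,k}:=2^k\lambda_j,$$
for $f$ in the dense subspace $\cs_I$ of $L^p$. Since $k<0$ and $a_i\le m$, we have
$c_{j,k}\le\max\{2^k,2^{l(j,k)/m}\}$.

For the pairs of non-negative level this is $2^{l(j,k)(1-1/p)}$. By Theorem \ref{t4}(ii) and Fatou's
lemma, their sum has $L^{p,2}$ quasi-norm $\ls\|f\|_{H^p_\prd}\sim\|f\|_p$. For the other pairs,
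\eqref{slope} gives $\sum_{k\in\kk,\,l(j,k)<0}c_{j,k}\ls1$ for each $j$, and $|A^k\xi|\ls1$ on the
spectrum of $\Delta_jf$. Their sum is therefore given by a Marcinkiewicz multiplier, which maps $L^p$
to $L^p\subset L^{p,2}$. This completes the proof of Theorem \ref{t6}.
\end{proof}

\end{document}
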